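\documentclass[11pt,leqno]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{fact*}{Fact}
\newtheorem*{fact1}{Fact 1}
\newtheorem*{fact2}{Fact 2}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\newtheorem*{ex1}{Example 1}
\newtheorem*{ex2}{Example 2}

\newcommand{\veps}{\varepsilon}
\newcommand{\tn}[1]{\vert\!\vert\!\vert #1\vert\!\vert\!\vert}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\EE{\mathbb E}
\def\one{\mathbf 1}
\def\osc{\operatorname{osc}}
\def\re{\operatorname{Re}}

\begin{document}
\title[Invariant measures and invariant subspaces]{Invariant measures\\ and invariant subspaces}
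\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an operator on a complex separable Banach space of dimension at least $2$ has a nontrivial closed invariant subspace as soon as it preserves a nontrivial Gaussian measure, or any nontrivial probability measure with a finite second moment. Nothing is assumed on the geometry of the space, and the operator may have no eigenvalue. This comes from a general theorem on compact operators with values in $L^1$, which applies to every operator that is compactly intertwined with a normal operator, in either direction. On Fr\'echet spaces the result fails completely: every ergodic complex Gaussian stationary sequence can be modelled by an operator without nontrivial closed invariant subspaces.
\end{abstract}

\maketitle

\section{Introduction}

When a continuous linear operator $T$ preserves a probability measure, one expects this to be reflected in the linear structure of $T$. On a Hilbert space, the matter is well understood since the work of E. Flytzanis (\cite{Fl}): an invariant measure with a finite second moment lives on the closed span of the \emph{$\TT$-eigenvectors} of $T$, those whose eigenvalue has modulus $1$. This principle was developed by F. Bayart and S. Grivaux (\cite{BG1}, \cite{BG2}), and then by F. Bayart and \'E. Matheron (\cite{BM}). Let us say that $T$ is ergodic \emph{in the Gaussian sense} if it has an ergodic invariant Gaussian measure with full support. It is proved in \cite{BM} that this holds, on any complex separable Fr\'echet space, whenever the $\TT$-eigenvectors still span the space after countably many eigenvalues have been discarded. On Banach spaces with cotype $2$, the condition is also necessary.

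\smallskip
Thus the passage from linear structure to measures needs no geometry, whereas the way back does. The restriction is a real one, since there is an operator on a space of continuous functions which is mixing for the Wiener measure and has no eigenvalue (\cite[Example 4.2]{BG2}). So one is left with a basic question: on a general space, does an invariant Gaussian measure force any linear structure at all? The least one could ask for is an \emph{invariant subspace}, by which we always mean a closed invariant subspace other than $\{0\}$ and the whole space.

\smallskip
Invariant subspaces do not come for free. Operators without them were constructed on Banach spaces by P. Enflo and C. Read (\cite{En}, \cite{Re}), on a nuclear Fr\'echet space by A. Atzmon (\cite{At1}), and very recently on Hilbert space (see T. Tao's account \cite{Ta} of this construction).

\smallskip
The purpose of this paper is to settle the above question. The answer is positive on \emph{every} Banach space, and negative on Fr\'echet spaces.

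\begin{theorem}\label{main} In {\rm (1)} and {\rm (2)}, $X$ is a complex separable Banach space of dimension at least $2$, and $\mu\neq\delta_0$ is a Borel probability measure on $X$.
\begin{enumerate}
\item[\rm (1)] Assume that $\int_X\Vert x\Vert^2d\mu(x)<\infty$, which holds if $\mu$ is Gaussian. Then every $T\in\mathfrak L(X)$ preserving $\mu$ has an invariant subspace. More generally, every commuting family of operators preserving $\mu$ has a common invariant subspace.
\item[\rm (2)] Assume that $\int_X\Vert x\Vert^pd\mu(x)<\infty$ for some $p>1$. If $T\in\mathfrak L(X)$ preserves $\mu$ and has positive entropy with respect to $\mu$, then $T$ has an invariant subspace.
\item[\rm (3)] Let $\sigma$ be any continuous probability measure on $\TT$. There is an operator on a Fr\'echet--Schwartz space which has no invariant subspace, and which preserves a Gaussian measure with full support and spectral type $\sigma$. This Gaussian measure is weakly mixing, and it is strongly mixing if $\sigma$ is a Rajchman measure.
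\end{enumerate}
\end{theorem}

In (3), ``spectral type $\sigma$'' means that the Gaussian measure is induced by a one-to-one gamma-radonifying operator $K$ on $L^2(\sigma)$ such that $TK=KM_z$, where $M_z$ is multiplication by the variable.

\smallskip
Let us place these statements among earlier results.

\begin{remarks*}
\begin{enumerate}[\rm (i)]
\item Part (1) follows from the existence of eigenvectors when $T$ is a single operator and either $X$ is a Hilbert space (\cite{Fl}), or $X$ has cotype $2$ and $\mu$ is Gaussian (\cite{BG2}). Without a moment condition, eigenvectors may be absent even on Hilbert space (\cite{Zh}).
\item What lies behind (1) and (2) is a statement in operator theory, Theorem \ref{normal} below: $T$ has an invariant subspace whenever $TL=LN$ or $LT=NL$, with $N$ a normal Hilbert space operator and $L\neq0$ compact. Hilbert space operators satisfying $LT=NL$ for some bounded $L\neq 0$ are said to \emph{dominate} $N$; they were studied by J. Agler and J. McCarthy (\cite{AM}). The case of an isometric $L$ is S. Brown's theorem on subnormal operators (\cite{Br}; see also \cite{Th}, \cite{Tr}). Our assumption is at the opposite extreme. We do not settle the case of a general bounded $L$.
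\item Compactness brings Lomonosov's theorem to mind (\cite{Lo}), but an intertwining in one direction only provides no compact operator commuting with $T$. An auxiliary compact operator is also used, on Hilbert space, in the recent work \cite{Par} on paranormal operators.
\item By (3), a proof of (1) cannot rest on Gaussian analysis and the spectral theorem alone. Ours is quantitative, and it uses in an essential way that the topology of $X$ is given by a single norm.
\end{enumerate}
\end{remarks*}

\smallskip
For an ergodic operator, one gets much more than one subspace. The following is what remains, on an arbitrary Banach space, of the spanning property of the $\TT$-eigenvectors.

\begin{corollary}\label{chain} Let $X\neq\{0\}$ be a complex separable Banach space, and let $T\in\mathfrak L(X)$ be ergodic in the Gaussian sense. Then there is a nondecreasing sequence of invariant subspaces of $T$ whose union is dense in $X$. In particular, there is a dense linear subspace of $X$ consisting of non-cyclic vectors.
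\end{corollary}
\begin{proof} Take a maximal chain of closed $T$-invariant subspaces different from $X$, and let $Z$ be the closure of its union. If $Z\neq X$, the operator induced on $X/Z$ is ergodic in the Gaussian sense. It has a dense orbit, so $\dim X/Z\geq2$, and Theorem \ref{main} (1) allows us to enlarge the chain. Hence $Z=X$, and we conclude by separability.
\end{proof}

Here is another consequence, in which no measure appears. It should be compared with Atzmon's theorem in \cite{At2}, which allows much larger orbits but requires one for $T$ \emph{and} one for $T^*$.

\begin{corollary}\label{orbit} Let $T$ be an operator on a complex Banach space $X$ of dimension at least $2$. Assume that there is a nonzero sequence $(x_n)_{n\in\ZZ}\subset X$ such that $Tx_n=x_{n+1}$ for all $n$ and $\sum_{n\in\ZZ}\Vert x_n\Vert^2<\infty$. Then $T$ has an invariant subspace.
\end{corollary}
\begin{proof} The operator $L:\ell^2(\ZZ)\to X$ given by $La=\sum a_nx_n$ is compact and nonzero, and it intertwines the bilateral shift with $T$. So Theorem \ref{normal} applies.
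\end{proof}

Two examples show that the obvious candidates for invariant subspaces do not work.

\begin{ex1} If $TK=KM_z$ with $K:L^2(\sigma)\to X$, then the closure of $K(L^2(A,\sigma))$ is $T$-invariant for every Borel set $A\subset\TT$. However, all these subspaces may be trivial. This happens when $T$ is twice the backward shift on $\ell^2$, $\sigma$ is Lebesgue measure and $Kg=\int g(\lambda)E(\lambda)\,d\sigma(\lambda)$ with $E(\lambda)=((\lambda/2)^n)_{n\geq0}$. Indeed $E$ is analytic, so a functional which annihilates $E(\lambda)$ on a set of positive measure is $0$.
\end{ex1}

\begin{ex2} Eigenspaces are not available either, even on uniformly convex spaces. We shall see that $\ell^p$ for every $p>2$, as well as $c_0$, carries an operator without eigenvalues which is strongly mixing in the Gaussian sense (Proposition \ref{lp}). Since $\ell^p$ has cotype $2$ for $p\leq2$, this answers Question (6) of \cite{BM} for the classical sequence spaces.
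\end{ex2}

\medskip
Here is the plan of the paper. Section \ref{abstract} contains the abstract results, and the derivation of parts (1) and (2) of Theorem \ref{main} from them. In section \ref{background} we collect some tools and split the problem into two cases, which are treated in sections \ref{regularcase} and \ref{flexiblecase}. Part (3) of Theorem \ref{main} is proved in section \ref{frechet}, which can be read independently. Section \ref{final} is devoted to Example 2 and to a few questions.

\medskip\noindent
{\bf Notation and conventions.} All vector spaces are complex, all duality brackets are bilinear, and $B_Y$ is the closed unit ball of $Y$. Measure spaces are sigma-finite, and pointwise statements are meant almost everywhere. A \emph{positive set} is a measurable set of positive measure. An \emph{essential value} of a function on a positive set $A$ is a point of the essential range of its restriction to $A$.

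\section{Abstract results}\label{abstract}

\subsection{Disjoint pairs} Let $Y$ be a Banach space, let $(\Omega,m)$ be a measure space, and let $J:Y\to L^1(m)$ be a bounded operator. Until the end of section \ref{flexiblecase}, we denote by $K:L^\infty(m)\to Y^*$ the adjoint of $J$,
$$\langle Kg,f\rangle=\int_\Omega g\,Jf\,dm\, ,$$
and we put
$$\Phi(g,f):=\int_\Omega\vert g\vert\,\vert Jf\vert\,dm\, .$$

\begin{definition} A pair $(x,f)\in Y^*\times Y$ is \emph{disjoint} if there are sequences $(g_n)\subset L^\infty(m)$ and $(f_n)\subset Y$ such that
$$\Vert Kg_n-x\Vert\to0\, ,\qquad\Vert f_n-f\Vert\to0\qquad\hbox{and}\qquad\Phi(g_n,f_n)\to0\, .$$
It is \emph{nontrivial} if $x\neq0$ and $f\neq0$.
\end{definition}

One should think of $x$ as a distribution carried by a thin set, typically of measure $0$, on which the function $Jf$ vanishes.

\smallskip
An operator $A\in\mathfrak L(Y)$ will be called a \emph{multiplier} if there is some $\varphi\in L^\infty(m)$ such that $JAf=\varphi\,Jf$ for all $f\in Y$. The multipliers form an algebra containing the identity. Since $\vert\langle Kg_n,Af_n\rangle\vert\leq\Vert\varphi\Vert_\infty\Phi(g_n,f_n)$, a disjoint pair satisfies
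\begin{equation}\label{orth}
\langle x,Af\rangle=0\quad\hbox{for every multiplier $A$.}
\end{equation}

\subsection{The results} The heart of the paper is the following theorem.

\begin{theorem}\label{pairs} Let $Y$ be a Banach space of dimension at least $2$, and let $J:Y\to L^1(m)$ be compact and nonzero. Then there exists a nontrivial disjoint pair. In particular, the multipliers have a common invariant subspace.
\end{theorem}

The second assertion follows from the first one and (\ref{orth}). The first one will be proved in sections \ref{background}--\ref{flexiblecase}.

\begin{theorem}\label{normal} Let $X$ be a Banach space of dimension at least $2$, let $\mathcal T\subset\mathfrak L(X)$, and let $(N_T)_{T\in\mathcal T}$ be commuting normal operators on a Hilbert space $\mathcal H$. Assume that one of the following holds:
\begin{itemize}
\item[\rm (a)] there is a nonzero compact $L:X\to\mathcal H$ with $LT=N_TL$ for all $T\in\mathcal T$;
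\item[\rm (b)] there is a nonzero compact $L:\mathcal H\to X$ with $TL=LN_T$ for all $T\in\mathcal T$.
\end{itemize}
Then the operators $T\in\mathcal T$ have a common invariant subspace.
\end{theorem}
\begin{proof} By Fuglede's theorem and the spectral theorem, $\mathcal H$ is an orthogonal sum of spaces $L^2(m)$, with $m$ finite, on which each $N_T$ acts as multiplication by a bounded function. Keeping one suitable summand, we may assume that $\mathcal H=L^2(m)\subset L^1(m)$.

In case (a), apply Theorem \ref{pairs} with $Y=X$ and $J=L$. In case (b), take $Y=X^*$ and define $J$ by $\langle Lg,f\rangle=\int g\,Jf\,dm$ for $g\in L^2(m)$. Then $J$ is compact and nonzero, and each $T^*$ is a multiplier. Let $(x,f)$ be a nontrivial disjoint pair. Since $Kg=Lg\in X$ for $g\in L^\infty(m)$, and since $x$ is a \emph{norm} limit of such vectors, we have $x\in X$. By (\ref{orth}), the functional $f$ annihilates $Ax$ for every $A$ in the unital algebra generated by $\mathcal T$. The closure of the set of these vectors $Ax$ is the required subspace.
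\end{proof}

\subsection{Back to invariant measures} We shall use the following standard remark. If $\xi$ belongs to a Bochner space $L^p(\nu;X)$ with $1<p<\infty$, and if $q$ is the conjugate exponent, then $h\mapsto\int h\,\xi\,d\nu$ is a compact operator from $L^q(\nu)$ into $X$. Indeed, approximating $\xi$ by simple functions gives a norm approximation by finite rank operators.

\begin{proof}[Proof of Theorem \ref{main} {\rm (1)}] Let $\mathcal T$ be a commuting family of operators preserving $\mu$. Define $L_0:L^2(\mu)\to X$ by $L_0h=\int h(x)\,x\,d\mu(x)$. This operator is compact, and it is nonzero because $\mu\neq\delta_0$. The Koopman operators $V_Th=h\circ T$ are commuting isometries of $L^2(\mu)$. For $f\in X^*$, the number $\langle L_0h,f\rangle$ is the scalar product of $h$ with $\overline f$, and $\overline{T^*f}=V_T\overline f$. Hence $TL_0=L_0V_T^*$.

Every commuting family of isometries extends to a commuting family of unitary operators on a larger Hilbert space (\cite[Proposition I.6.2]{SNF}). Let $(U_T)$ be such an extension of $(V_T)$, and let $P$ be the orthogonal projection onto $L^2(\mu)$. Then $V_T^*P=PU_T^*$, so Theorem \ref{normal} (b) applies with $L=L_0P$ and $N_T=U_T^*$.
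\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (2)}] Let $(\Omega,\nu,S)$ be the natural extension of $(X,\mu,T)$, with factor map $\xi\in L^p(\nu;X)$. Thus $S$ is invertible, $\xi\circ S=T\xi$, and the maps $\xi\circ S^n$, $n\in\ZZ$ generate the sigma-algebra of $\Omega$. By the Rokhlin--Sinai theorem (\cite{RS}), there is an increasing sequence of sigma-algebras $\mathfrak A_n=S^n\mathfrak A_0$, $n\in\ZZ$ which generates the sigma-algebra of $\Omega$ and whose intersection is the Pinsker algebra.

Since the entropy is positive, there is some $f\in X^*$ such that $F:=f\circ\xi$ is not measurable for the Pinsker algebra. By martingale convergence, $\Delta:=\EE(F\,\vert\,\mathfrak A_n)-\EE(F\,\vert\,\mathfrak A_{n-1})$ is nonzero for some $n$. Put $d_0:=\overline{\operatorname{sgn}\Delta}$ and $d:=d_0-\EE(d_0\,\vert\,\mathfrak A_{n-1})$, so that $\int Fd\,d\nu=\int\vert\Delta\vert\,d\nu>0$. The functions $d\circ S^{-k}$, $k\in\ZZ$ are uniformly bounded martingale differences. By Azuma's inequality, $a\mapsto\sum a_k\,d\circ S^{-k}$ is bounded from $\ell^2(\ZZ)$ into $L^q(\nu)$ for every $q<\infty$.

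Therefore, if we put $x_k:=\int(d\circ S^{-k})\,\xi\,d\nu$, then $La=\sum a_kx_k$ defines a compact operator $L:\ell^2(\ZZ)\to X$. We have $x_0\neq0$ and $Tx_k=x_{k+1}$, so Theorem \ref{normal} (b) applies with the bilateral shift.
\end{proof}

\section{Background}\label{background}

From now on and until the end of section \ref{flexiblecase}, $Y$ and $J$ are as in Theorem \ref{pairs}. We may always replace $\Omega$ by a positive subset and restrict the functions $Jf$ to it, because a disjoint pair for the restricted operator is a disjoint pair for $J$. Since $J\neq0$, we may therefore assume that $m$ is finite and that, for some $f_*\in Y$,
\begin{equation}\label{fstar}
\re Jf_*\geq1\quad\hbox{on $\Omega$.}
\end{equation}
This remains true after any further restriction.

\subsection{Oscillations and interpolation} If $v$ is a bounded function on a positive set $A$, we denote by $\osc(v,A)$ the diameter of the set of its essential values on $A$. The next lemma says that persistent oscillation makes interpolation possible. It is a finite relative of the Rosenthal--Dor argument for finding copies of $\ell^1$ (\cite{Do}).

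\begin{lemma}\label{interp} Let $V\subset L^\infty(m)$ be bounded and absolutely convex, let $A_1,\dots,A_n$ be positive sets, and let $\delta>0$. Assume that
$$\sup_{v\in V}\ \sum_{j=1}^na_j\osc(v,B_j)\geq\delta$$
for all positive sets $B_j\subset A_j$ and all $a_j\geq0$ with $\sum a_j=1$. Then, given $\veps>0$ and $z\in\CC^n$ with $\max\vert z_j\vert\leq\delta/8$, there is some $v\in V$ such that, for each $j$, we have $\vert v-z_j\vert<\veps$ on a positive subset of $A_j$.
\end{lemma}
\begin{proof} Let $L$ be a bound for $V$ in $L^\infty(m)$, and fix a finite $\delta/(56L)$-net of the unit sphere of $\ell^1_n$. Starting with $B_j=A_j$, we shrink the sets $B_j$ once for each point $c$ of the net, as follows.

Choose $v^c\in V$ and essential values $\alpha_j,\beta_j$ of $v^c$ on the current set $B_j$, such that $\sum\vert c_j\vert\,\vert\alpha_j-\beta_j\vert\geq2\pi\delta/7$. Any finite family of complex numbers has a subfamily whose sum has modulus at least $1/\pi$ times the sum of all the moduli. So $\vert\sum_{j\in I}c_j(\alpha_j-\beta_j)\vert\geq2\delta/7$ for some set $I$. It follows that there is a vector $w^c$ with $w^c_j\in\{\alpha_j,\beta_j\}$ and $\vert\sum c_jw^c_j\vert\geq\delta/7$. Replace $B_j$ by the positive set $B_j\cap\{\vert v^c-w^c_j\vert<\veps\}$.

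By the choice of the net, $\max_c\vert\sum c'_jw^c_j\vert\geq\delta/7-\delta/56=\delta/8$ for every $c'$ in the unit sphere of $\ell^1_n$. By the Hahn--Banach theorem, we can write $z=\sum t_cw^c$ with $\sum\vert t_c\vert\leq1$. Then $v=\sum t_cv^c$ has the required property on the final sets $B_j$.
\end{proof}

\subsection{A dichotomy} Say that $J$ is \emph{bounded on} a positive set $A$ if there is a constant $L$ such that $\vert Jf\vert\leq L\Vert f\Vert$ on $A$ for every $f\in Y$.

A \emph{system of length $n$ in $A$} is a family $\mathbf A=(a_j,A_j)_{1\leq j\leq n}$, where $a_j\geq0$, $\sum a_j=1$, and the $A_j$ are positive subsets of $A$, not necessarily disjoint. When $J$ is bounded on $A$, we put
$$\osc(\mathbf A):=\sup_{f\in B_Y}\ \sum_{j=1}^na_j\osc(Jf,A_j)\, ,$$
and we denote by $o_n(A)$ the infimum of $\osc(\mathbf A)$ over all systems of length $n$ in $A$. The sequence $(o_n(A))$ is nonincreasing; let $o_\infty(A)$ be its limit. Note that $o_n(B)\geq o_n(A)$ if $B\subset A$.

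\begin{definition} The operator $J$ is \emph{regular} if it is bounded on $\Omega$ and $o_\infty(A)=0$ for every positive set $A$. It is \emph{flexible} if there is a constant $\kappa\geq0$ with the following two properties:
\begin{itemize}
\item given positive sets $A_1,\dots,A_n$, a vector $z\in\CC^n$ and $\veps>0$, there is some $h\in Y$ such that $\Vert h\Vert\leq\kappa\max\vert z_j\vert+\veps$, $\Vert Jh\Vert_1<\veps$ and, for each $j$, $\vert Jh-z_j\vert<\veps$ on a positive subset of $A_j$;
\item either $\kappa=0$, or $J$ is bounded on $\Omega$.
\end{itemize}
\end{definition}

The first notion, and its name, come from the theory of regular operators on $L^1$ developed in \cite{GGMS}.

\begin{lemma}\label{dichotomy} After restriction to a suitable positive set, $J$ is either regular or flexible.
\end{lemma}
\begin{proof} Assume first that $J$ is bounded on no positive set. Then, on any positive set, the functions $Jf$, $f\in B_Y$ have arbitrarily large essential values. By rescaling, any given complex number is an essential value on that set of some $Jh$ with $\Vert h\Vert$ as small as we wish.

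Given $A_j$, $z$ and $\veps$, start with $B_j=A_j$ and do the following for $i=1,\dots,n$. Choose $h_i$ such that $z_i$ is an essential value of $Jh_i$ on $B_i$, and so small that $\Vert h_i\Vert<\veps/n$ and $\Vert Jh_i\Vert_1<(\veps/n)\min(1,m(B_1),\dots,m(B_n))$. Then shrink the sets, keeping them positive, so that $\vert Jh_i-z_i\vert<\veps/n$ on $B_i$ and $\vert Jh_i\vert<\veps/n$ on $B_j$ for $j\neq i$. The vector $h=\sum h_i$ shows that $J$ is flexible with $\kappa=0$.

\smallskip
Otherwise, we may assume that $J$ is bounded on $\Omega$. If it is not regular, then after a further restriction we have $\delta:=o_\infty(\Omega)>0$. Let $\tau>0$, and put
$$V:=\{Jh;\;\Vert h\Vert\leq2\ \hbox{and}\ \Vert Jh\Vert_1\leq\tau\}\, .$$
Since $J$ is compact, $J(B_Y)\subset J(F)+V$ for some finite set $F\subset B_Y$. Any positive sets $B_j$ contain positive sets $B'_j$ such that $\osc(Jf,B'_j)\leq\delta/2$ for all $f\in F$. Every system built on the $B'_j$ has oscillation at least $\delta$. Hence $V$ satisfies the assumption of Lemma \ref{interp} with constant $\delta/2$, whatever the sets $A_j$ may be. After rescaling, and since $\tau$ is arbitrary, we see that $J$ is flexible with $\kappa=32/\delta$.
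\end{proof}

\subsection{A ``lottery'' lemma} The following lemma is the existence of \emph{maximal lotteries} in voting theory (\cite{Fi}): the points of $\Omega$ are the voters, and the elements of $\mathcal L$ are the candidates. The idea of using several independent draws from such a lottery, as we shall do, is familiar from committee selection (see \cite{CJMW}).

\begin{lemma}\label{lottery} Let $(\Omega,P)$ be a probability space, and let $\mathcal L$ be a nonempty family of measurable maps from $\Omega$ into a finite totally ordered set $D$. For any $\veps>0$, there is a random element $\Lambda$ of $\mathcal L$, taking finitely many values, such that
$$\EE\,P(\Lambda'<\Lambda)\leq\frac12+\veps\quad\hbox{for every $\Lambda'\in\mathcal L$.}$$
\end{lemma}
\begin{proof} Identify $\Lambda\in\mathcal L$ with $(\one_{\{\Lambda=t\}})_{t\in D}\in L^2(P;\RR^D)$, and let $\mathcal C$ be the closed convex hull of $\mathcal L$, which is weakly compact. The bounded bilinear form $\beta(a,b)=\int\sum_{t<t'}a_tb_{t'}\,dP$ satisfies $\beta(a,a)\leq1/2$ on $\mathcal C$, because $\sum_ta_t=1$. By the minimax theorem, there is some $b\in\mathcal C$ such that $\beta(a,b)\leq1/2$ for all $a\in\mathcal C$. It remains to approximate $b$ in norm by a finite convex combination of elements of $\mathcal L$.
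\end{proof}

\section{The regular case}\label{regularcase}

In this section we prove Theorem \ref{pairs} when $J$ is regular. The functions $g_k$ will be probability densities. By (\ref{fstar}), any limit $x$ of the $Kg_k$ then satisfies $\re\langle x,f_*\rangle\geq1$, so that $x\neq0$ automatically.

\subsection{One set is enough} Assume first that $o_1(A)=0$ for every positive set $A$. Choose a decreasing sequence of positive sets $A_k$ such that $\osc(Jf,A_k)\leq2^{-k}\Vert f\Vert$ for all $f\in Y$, and put $g_k:=\one_{A_k}/m(A_k)$. For $l\geq k$ we have
$$\vert Jf-\langle Kg_l,f\rangle\vert\leq2^{-k}\Vert f\Vert\quad\hbox{on $A_k$.}$$
Hence $(Kg_k)$ converges in norm to some $x$. Since $\dim Y\geq2$, there is a nonzero $f\in Y$ such that $\langle x,f\rangle=0$. Letting $l\to\infty$ above, we get $\Phi(g_k,f)\leq2^{-k}\Vert f\Vert$. So $(x,f)$ is a nontrivial disjoint pair.

\subsection{A Cantor-like construction} In the remaining case we may assume, after a restriction, that $\delta_0:=o_1(\Omega)>0$. We need systems which are long enough to have a small oscillation, and short enough for Lemma \ref{interp} to apply.

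\begin{fact*} Let $A$ be a positive set, and let $0<\delta\leq\delta_0$. There exist $n\geq1$ and a system $\mathbf A$ of length $n$ in $A$ such that $\osc(\mathbf A)\leq2\delta$ and $o_n(A)\geq\delta$.
\end{fact*}
\begin{proof}[Proof of Fact] Since $o_1(A)\geq\delta$ and $o_\infty(A)=0$, there is a largest $n$ such that $o_n(A)\geq\delta$. Take a system of length $n+1$ in $A$ with oscillation less than $\delta$. Delete a term of smallest weight, which is at most $1/2$, and normalize the other weights.
\end{proof}

Let us say that $\mathbf A'$ \emph{refines} $\mathbf A=(a_j,A_j)_j$ if it has the form $(a_ja_{ji},A_{ji})_{j,i}$, where $(a_{ji},A_{ji})_i$ is a system in $A_j$ for each $j$. Put $\delta_k:=2^{-k}\delta_0$. We construct systems $\mathbf A_k$, of lengths $N_k$, and vectors $f_k\in Y$ ($k\geq0$) such that $\Vert f_0\Vert=1$ and
\begin{enumerate}[\rm (i)]
\item $\mathbf A_{k+1}$ refines $\mathbf A_k$, and $\osc(\mathbf A_{k+1})\leq2\delta_{k+1}$;
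\item $\vert Jf_k\vert\leq\veps_k:=2^{-k-2}\,\delta_{k+1}/(8N_k)$ on every set of $\mathbf A_k$;
\item $\Vert f_{k+1}-f_k\Vert\leq2^{-k-2}$.
\end{enumerate}

To begin with, take linearly independent $e_1,e_2\in Y$ and an essential value $(\lambda_1,\lambda_2)$ of $(Je_1,Je_2)$. Choose $f_0=c_1e_1+c_2e_2$ of norm $1$ with $c_1\lambda_1+c_2\lambda_2=0$. Then $0$ is an essential value of $Jf_0$, so (ii) holds for some system $\mathbf A_0$ of length $1$.

Assume that $\mathbf A_k=(a_j,A_j)_j$ and $f_k$ are known. Apply the Fact to each $A_j$ with $\delta=\delta_{k+1}$. This gives systems $(a_{ji},A_{ji})_{i\leq n_j}$, and hence a system $\mathbf A_{k+1}$ satisfying (i). The numbers $N_{k+1}$ and $\veps_{k+1}$ are now fixed, and (i) is not affected if we shrink the sets $A_{ji}$. So we may assume that $\vert Jf_k-z_{ji}\vert\leq\veps_{k+1}/2$ on $A_{ji}$, for some constants $z_{ji}$ with $\vert z_{ji}\vert\leq\veps_k$.

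If a total weight $1$ is distributed in any way among the indices $(j,i)$, then the indices sharing some $j$ receive at least $1/N_k$. Since $o_{n_j}(A_j)\geq\delta_{k+1}$, Lemma \ref{interp} applies to the whole family $(A_{ji})_{j,i}$, with $V=J(B_Y)$ and $\delta=\delta_{k+1}/N_k$. By the definition of $\veps_k$, we can interpolate the values $2^{k+2}z_{ji}$. This yields $h\in B_Y$ such that, after shrinking the sets once more, $\vert2^{-k-2}Jh-z_{ji}\vert\leq\veps_{k+1}/2$ on $A_{ji}$. Then $f_{k+1}:=f_k-2^{-k-2}h$ satisfies (ii) and (iii).

\smallskip
Now let $g_k:=\sum_ja_j\one_{A_j}/m(A_j)$ be the probability density associated with $\mathbf A_k$. Since $\mathbf A_{k+1}$ refines $\mathbf A_k$, we have $\Vert Kg_{k+1}-Kg_k\Vert\leq\osc(\mathbf A_k)$. So $(Kg_k)$ converges in norm to some $x\neq0$. By (iii), $(f_k)$ converges to some $f$ with $\Vert f\Vert\geq1/2$; and $\Phi(g_k,f_k)\leq\veps_k\to0$ by (ii). Thus $(x,f)$ is a nontrivial disjoint pair.

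\section{The flexible case}\label{flexiblecase}

\subsection{Where the difficulty lies} We want to reduce $\Phi(g,f)$ by a fixed factor, while moving $Kg$ and $f$ by $O(\sqrt{\Phi(g,f)})$ only. The natural idea is to transfer part of the mass of $g$ onto a thin, well spread set $E$, and to correct $f$ so that $Jf$ almost vanishes on $E$. If $E$ is too thick, the correction of $f$ is expensive. If $E$ is too thin, $Kg$ moves a lot. Since we know nothing about the norm of $Y$, we cannot compute the right thickness, which moreover varies from place to place.

So we argue by contradiction. By duality, if the mass cannot be transferred onto $E$, then $f$ can be corrected on $E$ at a very low cost. We can then afford many independent copies of $E$, and obtain a thicker set. This would be absurd if $E$ had been chosen as thick as possible. A thickest set need not exist, because an improvement at most points may be a loss at the others, but Lemma \ref{lottery} provides a substitute.

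\subsection{The key lemma} We fix once and for all
$$\eta:=\frac1{2000}\, ,\qquad s:=\frac\eta{256}\, ,\qquad\theta_0:=s\eta\, .$$

\begin{lemma}\label{key} There is an absolute constant $C_0$ with the following property. Let $(\Omega,P)$ be a probability space, let $R:Y\to L^1(P)$ be linear, and let $\tn{\,\cdot\,}$ be a semi-norm on $Y$ for which $B_Y$ is totally bounded, with $\Vert Rh\Vert_1\leq\tn h$ for all $h\in Y$. Assume that
\begin{itemize}
\item[$(*)$] given positive sets $A_1,\dots,A_n$ and $\tau>0$, there is some $h\in B_Y$ such that $\tn h\leq\tau$ and $\vert1-Rh\vert<\eta$ on a positive subset of each $A_j$.
\end{itemize}
Let $\zeta:\Omega\to\TT$ be measurable with $\vert\zeta-1\vert\leq\eta$, and let $\veps>0$. Then there exist $h\in Y$ and $u\in L^\infty(P)$ such that
\begin{itemize}
\item[\rm (1)] $\Vert h\Vert\leq4$ and $\tn h\leq\veps$;
\item[\rm (2)] $\vert\int\zeta u\,Rf\,dP\vert\leq C_0$ for every $f\in B_Y$;
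\item[\rm (3)] $\int\vert1+u\vert\,\vert1-Rh\vert\,dP\leq1-\theta_0$.
\end{itemize}
\end{lemma}

\begin{proof} All integrals are taken with respect to $P$. The symbol $\EE$ refers to auxiliary random objects, each of which takes only finitely many values. Note that $P$ has no atom, by $(*)$.

Partition the disk $\{\vert z-1\vert\leq1/2\}$ into Borel sets $\Delta_1,\dots,\Delta_q$, with points $z_l\in\Delta_l$ such that $\vert1-z/z_l\vert<\eta/2$ on $\Delta_l$. Fix an integer $M\geq32q/\eta$, and put $C_0:=2M$. These are absolute constants. Towards a contradiction, \emph{we assume that no pair $(h,u)$ satisfies {\rm (1)}, {\rm (2)} and {\rm (3)}.}

Put $\tau:=\min(\veps/4,\eta^2/1000)$, and consider the absolutely convex set
$$W:=\{h\in B_Y;\;\tn h\leq\tau\}\, .$$
By total boundedness, $B_Y\subset F+2W$ for some finite set $F\subset B_Y$. Choose a finite partition of $\Omega$ into positive sets, called \emph{cells}, such that the associated conditional expectation $\Pi$ satisfies
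$$\int D\leq\tau\, ,\quad\hbox{where}\quad D:=\sum_{f\in F}\vert Rf-\Pi Rf\vert\, .$$

A measurable map $\Lambda:\Omega\to\{1,2,4,\dots\}\cup\{\infty\}$ will be called \emph{attainable} if there is a random pair $(h,\nu)\in W\times L^\infty(P)$ such that
\begin{itemize}
\item[\rm (a)] $0\leq\nu\leq\Lambda$ and $\Pi\nu\leq4$;
\item[\rm (b)] $\vert1-Rh\vert<\eta$ on $\{\nu>0\}$;
\item[\rm (c)] $\EE\,\nu=\one_{\{\Lambda<\infty\}}$.
\end{itemize}
The smaller $\Lambda$ is, the thicker the random set $\{\nu>0\}$ has to be.

\begin{fact1} There exist an integer $N$ and an attainable map $\Lambda_0$, with values in $\{2^N,\infty\}$, such that $P(\Lambda_0=\infty)\leq1/20$.
\end{fact1}
\begin{proof}[Proof of Fact 1] Consider the sets $E$ such that $\Pi\one_E$ is a positive constant and $\vert1-Rh\vert<\eta$ on $E$ for some $h\in W$. Take a maximal disjoint family $(E_i)$ of such sets, necessarily countable, with associated constants $p_i$ and vectors $h_i$. If $\sum p_i<1$, then the complement of $\bigcup E_i$ meets every cell in a positive set. By $(*)$ and since $P$ has no atom, we could enlarge the family. So $\sum p_i=1$.

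Keep finitely many indices, with $\sum p_i\geq19/20$. Let $(h,\nu)$ be equal to $(h_i,\one_{E_i}/p_i)$ with probability $p_i$, and to $(0,0)$ with the remaining probability. Choose $N$ such that $2^N\geq\max1/p_i$, and put $\Lambda_0:=2^N$ on $\bigcup E_i$ and $\Lambda_0:=\infty$ elsewhere.
\end{proof}

Let $\mathcal L$ be the family of all attainable maps with values in $\{1,2,4,\dots,2^N,\infty\}$.

\begin{fact2} Let $\Lambda_1,\Lambda_2,\Lambda_3\in\mathcal L$, and put $\Lambda:=\min(\Lambda_0,\Lambda_1,\Lambda_2,\Lambda_3)$. There is some $\Lambda'\in\mathcal L$ such that $P(\Lambda'<\Lambda)\geq17/20$.
\end{fact2}
\begin{proof}[Proof of Fact 2] We proceed in four steps.

\smallskip\noindent
\emph{Step 1: gluing.} Take independent random pairs $(h_i,\nu_i)$, $0\leq i\leq3$ showing that the $\Lambda_i$ are attainable. Partition $\Omega$ into sets $\Omega_i$ on which $\Lambda=\Lambda_i$, and put
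$$h:=\sum_ih_i\, ,\qquad\nu:=\sum_i\one_{\Omega_i}\nu_i\, .$$
Then $h\in4W$, $0\leq\nu\leq\Lambda$, $\Pi\nu\leq16$ and $\EE\,\nu=\one_{\{\Lambda<\infty\}}$. In particular, $\int\nu\leq16$.

Let $Z:=\sum_{i\neq j}\int\nu_i\vert Rh_j\vert$. By independence and (c), we have $\EE Z\leq12\tau$; and also $\EE\int\nu D\leq\tau$. Call an outcome \emph{good} if $Z\leq\eta$ and $\int\nu D\leq1$. The probability of a bad outcome is at most $12\tau/\eta+\tau\leq\eta/16$. For a good outcome, (b) gives
\begin{equation}\label{precise}
\int\nu\,\vert1-Rh\vert\leq\eta\int\nu+Z\leq17\eta\, .
\end{equation}

\smallskip\noindent
\emph{Step 2: duality.} We claim that for each good outcome there is some $h'$ such that
\begin{equation}\label{cheap}
h'\in C_0^{-1}W\qquad\hbox{and}\qquad\int\nu\,\vert1-Rh'\vert\leq40\eta\, .
\end{equation}
Suppose not. By the Hahn--Banach theorem in $L^1(\nu P)$, there is a function $w$ with $\vert w\vert\leq\nu$ such that $\re\int w(1-Rh')\geq40\eta$ for all $h'\in C_0^{-1}W$. Since $W$ is balanced and $\int\nu\leq16$, this implies
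$$\re\int w\geq40\eta\qquad\hbox{and}\qquad\sup_{y\in W}\left\vert\int w\,Ry\right\vert\leq16\,C_0\, .$$
Define $u$ by $\zeta u=s(w-\Pi w)$. We check that $(h,u)$ satisfies (1), (2) and (3), contrary to our assumption. Property (1) is clear.

For (2), write $f\in B_Y$ as $f_0+2y$ with $f_0\in F$ and $y\in W$. We have $\int(w-\Pi w)Rf_0=\int w\,(Rf_0-\Pi Rf_0)$, and $\vert\Pi w\vert\leq16$. Hence
$$\left\vert\int\zeta u\,Rf\right\vert\leq s\left(\int\nu D+32\,C_0+32\tau\right)\leq C_0\, .$$

For (3), note that $\vert1+u\vert\leq\vert\zeta-s\Pi w\vert+s\nu$. Using $\vert a\vert\leq(1+\vert a\vert^2)/2$, we get
$$\int\vert\zeta-s\Pi w\vert\leq1-s\,\re\int\overline\zeta\,\Pi w+128s^2\leq1-24s\eta+128s^2\, ,$$
because $\re\int\overline\zeta\,\Pi w\geq\re\int w-16\eta$. Moreover $\vert\zeta-s\Pi w\vert\leq2$ and $\Vert Rh\Vert_1\leq4\tau$. Together with (\ref{precise}), this yields
$$\int\vert1+u\vert\,\vert1-Rh\vert\leq1-24s\eta+128s^2+8\tau+17s\eta\leq1-s\eta\, ,$$
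since $128s^2=s\eta/2$ and $8\tau\leq3s\eta$. The claim is proved.

\smallskip\noindent
\emph{Step 3: restoring the precision.} Fix a choice of $h'$ for each good outcome. Let $l$ be uniformly distributed in $\{1,\dots,q\}$, independently of the rest. Put
$$(h'',\nu''):=\bigl(h'/z_l\, ,\ q\,\nu\,\one_{\{Rh'\in\Delta_l\}}\bigr)$$
if the outcome is good, and $(h'',\nu''):=(0,0)$ otherwise. Then
$$h''\in M^{-1}W\, ,\qquad0\leq\nu''\leq q\Lambda\, ,\qquad\Pi\nu''\leq16q\, ,$$
and $\vert1-Rh''\vert<\eta/2$ on $\{\nu''>0\}$. Moreover $\EE\,\nu''\leq\one_{\{\Lambda<\infty\}}$. By (\ref{cheap}), the integral of $\nu$ over $\{\vert1-Rh'\vert>1/2\}$ is at most $80\eta$; and the bad outcomes contribute at most $\eta$ to $\EE\int\nu$. Therefore
$$\EE\int\nu''\geq P(\Lambda<\infty)-81\eta\, .$$

\smallskip\noindent
\emph{Step 4: averaging.} Let $(h''_i,\nu''_i)$, $1\leq i\leq M$ be independent copies of $(h'',\nu'')$, and put $h^\sharp:=\sum_ih''_i\in W$. Let $\nu^*_i$ be equal to $\nu''_i$ on the set where $\sum_{j\neq i}\vert Rh''_j\vert<\eta/2$, and to $0$ elsewhere. Then $\vert1-Rh^\sharp\vert<\eta$ on $\{\nu^*_i>0\}$. These sets are pairwise disjoint, because $\vert Rh''_j\vert>1/2$ on $\{\nu''_j>0\}$. By independence,
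$$\EE\int(\nu''_i-\nu^*_i)\leq\frac2\eta\sum_{j\neq i}\EE\int\nu''_i\,\vert Rh''_j\vert\leq\frac{2\tau}\eta\leq\eta\, .$$

Next, let $S:=\frac1M\sum_i\Pi\nu''_i$. At each point of $\Omega$, this random variable has mean at most $1$ and variance at most $16q/M$. On the event $\{S>2\}$ we have $S\leq2(S-\EE S)^2$. Hence $\EE(S\,\one_{\{S>2\}})\leq32q/M\leq\eta$. Now put
$$\nu^\sharp:=\one_{\{S\leq2\}}\,\frac1M\sum_{i=1}^M\nu^*_i\, ,\qquad\rho:=\EE\,\nu^\sharp\, .$$
Since $S$ is constant on each cell, $\Pi\nu^\sharp\leq2$. By disjointness, $\nu^\sharp\leq q\Lambda/M\leq\Lambda/4$. Finally $\rho\leq\one_{\{\Lambda<\infty\}}$, and the above estimates give $\int\rho\geq P(\Lambda<\infty)-83\eta$. So the set $G:=\{\rho\geq1/2\}$ is contained in $\{\Lambda<\infty\}$, and
$$P(G)\geq P(\Lambda<\infty)-166\eta\geq\frac{17}{20}\,\cdot$$

Put $\Lambda':=\Lambda/2$ on $G$ and $\Lambda':=\infty$ elsewhere. The random pair $(h^\sharp,\one_G\,\nu^\sharp/\rho)$ satisfies (a), (b) and (c) for $\Lambda'$. In particular, (a) and (c) force $\Lambda'\geq1$, so that $\Lambda'\in\mathcal L$. Since $\Lambda'<\Lambda$ on $G$, Fact 2 is proved.
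\end{proof}

We can now finish the proof of Lemma \ref{key}. Apply Lemma \ref{lottery} to $\mathcal L$ with $\veps=1/20$, and let $\Lambda_1,\dots,\Lambda_4$ be independent copies of the resulting random map. Let $\Lambda$ and $\Lambda'$ be associated with $(\Lambda_1,\Lambda_2,\Lambda_3)$ as in Fact 2. Since $\Lambda'$ is independent of $\Lambda_4$, we have
$$\EE\,P(\Lambda'<\Lambda_4)\leq\frac{11}{20}\,\cdot$$
On the other hand, at each point of $\Omega$, the probability that $\Lambda_4$ is strictly smaller than each of $\Lambda_1,\Lambda_2,\Lambda_3$ is at most $1/4$, by symmetry. So $\EE\,P(\Lambda_4<\Lambda)\leq1/4$, and hence
$$\EE\,P(\Lambda'<\Lambda_4)\geq\frac{17}{20}-\frac14=\frac{12}{20}\,\cdot$$
This is the required contradiction.
\end{proof}

\subsection{The proof} Assume that $J$ is flexible, with constant $\kappa$.

\begin{lemma}\label{descent} There are constants $\theta\in(0,1)$ and $C$ such that, for any $g\in L^\infty(m)$ and $f\in Y$, one can find $g'\in L^\infty(m)$ and $f'\in Y$ with
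$$\Phi(g',f')\leq(1-\theta)\,\Phi(g,f)\quad\hbox{and}\quad\Vert Kg'-Kg\Vert+\Vert f'-f\Vert\leq C\sqrt{\Phi(g,f)}\, .$$
\end{lemma}
\begin{proof} Write $\Phi:=\Phi(g,f)$, which we may assume to be positive. Put $B:=\{\vert Jf\vert>\sqrt\Phi\}$ if $\kappa>0$, and $B:=\emptyset$ if $\kappa=0$. Suppose that $\int_B\vert g\,Jf\vert\,dm\geq\Phi/2$. Then $\kappa>0$, so $J$ is bounded on $\Omega$, say with constant $L$. Since $\Vert K(g\one_B)\Vert\leq L\int_B\vert g\vert\,dm\leq L\sqrt\Phi$, we may take $g'=g\one_{\Omega\setminus B}$ and $f'=f$.

\smallskip
Otherwise, cover $\TT$ by at most $4/\eta$ disks of radius $\eta$ centred on $\TT$. We find $\lambda\in\TT$ and a set $\Omega_0\subset\Omega\setminus B$ on which $g\,Jf\neq0$, such that
$$\Phi_0:=\int_{\Omega_0}\vert g\,Jf\vert\,dm\geq\frac{\eta\,\Phi}8$$
and $g\,Jf=\lambda\zeta\,\vert g\,Jf\vert$ on $\Omega_0$, with $\vert\zeta-1\vert\leq\eta$. Equip $\Omega_0$ with the probability measure $P:=\Phi_0^{-1}\vert g\,Jf\vert\,m$. Put $r:=(\kappa+1)\sqrt\Phi$ and, for $h\in Y$,
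$$Rh:=r\,\frac{Jh}{Jf}\quad\hbox{on $\Omega_0$}\, ,\qquad\tn h:=\frac r{\Phi_0}\int_\Omega\vert g\,Jh\vert\,dm\, .$$
Then $\Vert Rh\Vert_{L^1(P)}\leq\tn h$, and $B_Y$ is totally bounded for this semi-norm because $J$ is compact.

Let us check $(*)$. Given positive sets $A_j\subset\Omega_0$, choose a nonzero essential value $z_j$ of $Jf/r$ on $A_j$, and shrink $A_j$ so that $\vert Jf/r-z_j\vert\leq\eta\vert z_j\vert/4$ on it. By the definition of $B$, we have $\kappa\vert z_j\vert\leq\kappa/(\kappa+1)<1$. So flexibility provides $h\in B_Y$, with $\tn h$ as small as we wish, such that $\vert Jh-z_j\vert<\eta\vert z_j\vert/4$ on a positive subset of each $A_j$. On these subsets, $\vert1-Rh\vert<\eta$.

Let $h$ and $u$ be given by Lemma \ref{key} with $\veps=\theta_0/2$. Extend $u$ by $0$ outside $\Omega_0$, and put
$$g':=g\,(1+u)\, ,\qquad f':=f-rh\, .$$
On $\Omega_0$ we have $Jf'=(1-Rh)\,Jf$. Integrating separately over $\Omega_0$ and its complement, we get
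$$\Phi(g',f')\leq(1-\theta_0)\,\Phi_0+(\Phi-\Phi_0)+\Phi_0\,\tn h\leq\Bigl(1-\frac{\theta_0\eta}{16}\Bigr)\Phi\, .$$
Moreover $\Vert f'-f\Vert\leq4r$. Finally, for $y\in Y$,
$$\langle K(gu),y\rangle=\frac{\lambda\,\Phi_0}r\int_{\Omega_0}\zeta u\,Ry\,dP\, ,$$
so that $\Vert Kg'-Kg\Vert\leq C_0\Phi/r\leq C_0\sqrt\Phi$.
\end{proof}

It remains to iterate, as in S. Brown's method. First, $J$ is not bounded below. Indeed, if it were, $Y$ would be finite-dimensional by compactness. We would then have $\vert Jh\vert\leq L\Vert Jh\Vert_1$ on some fixed positive set, for some constant $L$ and all $h\in Y$, which contradicts flexibility.

Choose $g_0$ with $\Vert Kg_0\Vert=1$, and then $f_0$ with $\Vert f_0\Vert=1$ and $\Phi(g_0,f_0)$ so small that
$$C\sqrt{\Phi(g_0,f_0)}\ \sum_{n\geq0}(1-\theta)^{n/2}\leq\frac12\,\cdot$$
Applying Lemma \ref{descent} repeatedly, we obtain pairs $(g_n,f_n)$ such that $\Phi(g_n,f_n)\to0$, while $(Kg_n)$ and $(f_n)$ converge to limits of norm at least $1/2$. These limits form a nontrivial disjoint pair. In view of Lemma \ref{dichotomy} and section \ref{regularcase}, the proof of Theorem \ref{pairs} is complete.

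\section{Fr\'echet spaces}\label{frechet}

In this section we prove Theorem \ref{main} (3). Replacing $\sigma$ by an equivalent measure does not change $M_z$ up to unitary equivalence. So we may multiply $\sigma$ by $e^{-1/\vert1-z\vert}$ and normalize. By Szeg\H o's theorem, the polynomials in $z$ are then dense in $L^2(\sigma)$.

The dual of our space will be a subspace of $L^2(\sigma)$, consisting of functions which are very well approximated by polynomials. We shall divide approximately by such a function by dividing by a polynomial ``head'', the error on the ``tail'' being absorbed by the next semi-norm. Such splittings go back to the constructions in \cite{At1} and \cite{Re}. The point here is to make them compatible with a Gaussian measure.

\subsection{Gaussian widths} Fix an orthonormal basis $(e_i)$ of $L^2(\sigma)$ and independent standard complex Gaussian variables $\gamma_i$. Recall that an operator $K$ from $L^2(\sigma)$ into a Fr\'echet space is \emph{gamma-radonifying} if $\sum\gamma_iKe_i$ converges almost surely; the distribution of the sum is then a Gaussian measure $\mu_K$.

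For $f\in L^2(\sigma)$ and $B\subset L^2(\sigma)$, put
$$G(f):=\sum_i\gamma_i\int e_if\,d\sigma\, ,\qquad w(B):=\sup_{F\subset B\ {\rm finite}}\EE\max_{f\in F}\vert G(f)\vert\, .$$
We have $\Vert f\Vert_2/2\leq w(\{f\})\leq\Vert f\Vert_2$. The width $w$ is unchanged by taking closed absolutely convex hulls, it is subadditive for sums and for unions of sets, and $w(zB)=w(B)$ because $M_z$ is unitary.

By a \emph{bounded family}, we mean a set of polynomials with bounded degrees and bounded coefficients. For each bounded family $\mathcal Q$, the above properties give a constant $C(\mathcal Q)$ such that
\begin{equation}\label{mult}
w(\mathcal Q\cdot B)\leq C(\mathcal Q)\,w(B)\quad\hbox{for all $B\subset L^2(\sigma)$.}
\end{equation}

\subsection{How to divide by polynomials}

\begin{lemma}\label{division} Let $\mathcal K$ be a compact set of nonzero polynomials of degree at most $d$, and let $\veps>0$. There is a bounded family $\{Q_p;\;p\in\mathcal K\}$ such that
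$$w(\{Q_p\,p-1;\;p\in\mathcal K\})\leq\veps\, .$$
\end{lemma}
\begin{proof} Since $\sigma$ is continuous, we can partition $\TT$ into $N\geq4$ arcs $I_1,\dots,I_N$ of $\sigma$-measure $1/N$. Choose $r>0$ so small that a disk of radius $r$ meets at most two of them. For $p\in\mathcal K$, let $U_p$ be the union of the arcs which meet a disk of radius $r$ centred at a zero of $p$. There are at most $2d$ such arcs. Since $\EE\vert G(\one_{I_i})\vert^4=2/N^2$, we get
$$w(\{\one_{U_p};\;p\in\mathcal K\})\leq2d\ \EE\max_i\vert G(\one_{I_i})\vert\leq2d\,(2/N)^{1/4}\, .$$
We fix $N$ so that this is at most $\veps/2$.

By compactness and Hurwitz's theorem, there is some $c>0$ such that $\vert p\vert\geq c$ on $\TT\setminus U_p$ for all $p\in\mathcal K$. Choose $\chi\in\mathcal C^\infty(\RR)$ with $\chi(t)=1/t$ for $t\geq c^2$. The functions $\overline p\,\chi(\vert p\vert^2)$ are equal to $1/p$ on $\TT\setminus U_p$. They are uniformly bounded in $\mathcal C^2(\TT)$, so their Fourier coefficients are bounded by $A/(1+j^2)$ for some constant $A$. Hence
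$$\frac{\one_{\TT\setminus U_p}}p=\sum_{i=1}^N\sum_{j\in\ZZ}c_{ij}(p)\,u_{ij}\, ,\quad\hbox{where}\quad u_{ij}:=\frac{A\,z^j\,\one_{I_i}}{1+j^2}\quad\hbox{and}\quad\vert c_{ij}(p)\vert\leq1\, .$$
Since $\sum\Vert u_{ij}\Vert_2<\infty$, for any $\veps'>0$ there are polynomials $q_{ij}$, all but finitely many of them $0$, such that $\sum\Vert q_{ij}-u_{ij}\Vert_2\leq\veps'$. The polynomials $Q_p:=\sum c_{ij}(p)\,q_{ij}$ form a bounded family, and
$$Q_p\,p-1=-\one_{U_p}+p\sum_{i,j}c_{ij}(p)\,(q_{ij}-u_{ij})\, .$$
By (\ref{mult}), the set of these functions has width at most $\veps/2+C(\mathcal K)\,\veps'$.
\end{proof}

\subsection{Construction of the space}

\begin{lemma}\label{array} There exist compact, absolutely convex bounded families $C_{k,n}$ $(k\geq1$, $n\geq0)$ and bounded families $\mathcal Q_{k,n}$ $(1\leq k\leq n)$ such that $1\in C_{1,0}$ and
\begin{enumerate}[\rm (i)]
\item $(n+1)\,C_{k,n}\subset C_{k+1,n}$ and $z\,C_{k,n}\subset C_{k+1,n}$;
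\item $\mathcal Q_{k,n}\cdot C_{k,l}\subset C_{k+1,l}$ whenever $k\leq n<l$;
\item if $k\leq n$ and $p\in C_{k,0}+\dots+C_{k,n}$ satisfies $\Vert p\Vert_2\geq1/n$, then $Qp-1\in C_{k+1,n+1}$ for some $Q\in\mathcal Q_{k,n}$;
\item $w(C_{k,n})\leq2^{-n}$ whenever $k\leq n$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $C_{k,0}$ be the absolutely convex hull of $1,z,\dots,z^{k-1}$. Assume that the $C_{k,l}$ are known for $l\leq n$, and the $\mathcal Q_{k,l}$ for $l<n$.

For $k\leq n$, apply Lemma \ref{division} to the compact set of polynomials $p$ appearing in (iii), with some $\veps_k>0$ to be specified. This gives $\mathcal Q_{k,n}$, and a bounded family $E_k$ of errors $Q_p\,p-1$ with $w(E_k)\leq\veps_k$. For $k>n$, put $E_k:=\{0\}$. Let
$$\mathcal A_k:=\{n+2,\,z\}\cup\bigcup_{k\leq l\leq n}\mathcal Q_{k,l}\, .$$
Put $C_{1,n+1}:=\{0\}$, and let $C_{k+1,n+1}$ be the closed absolutely convex hull of $E_k\cup(\mathcal A_k\cdot C_{k,n+1})$. This takes care of (i), (ii) and (iii). By (\ref{mult}),
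$$w(C_{n+1,n+1})\leq\sum_{k=1}^n\veps_k\prod_{k<j\leq n}C(\mathcal A_j)\, .$$
The family $\mathcal A_j$ does not depend on the $\mathcal Q_{k,n}$ with $k\neq j$. So we can make our choices in the order $k=n,n-1,\dots,1$, and ensure that this sum is at most $2^{-n-1}$. Since the sets $C_{k,n+1}$ increase with $k$, (iv) follows.
\end{proof}

For $k\geq1$, put
$$B_k:=\Bigl\{\sum_{n\geq0}f_n;\;f_n\in C_{k,n}\ \hbox{for all $n$}\Bigr\}\, .$$
By (iv), these series converge in $L^2(\sigma)$, uniformly in the choice of the $f_n$. So $B_k$ is a compact, absolutely convex subset of $L^2(\sigma)$. By (i), we have $B_k\cup zB_k\subset B_{k+1}$, and in particular $z^j\in B_{j+1}$. The semi-norms
$$\Vert g\Vert_{(k)}:=\sup_{f\in B_k}\left\vert\int gf\,d\sigma\right\vert$$
therefore separate the points of $L^2(\sigma)$. Let $X$ be the completion of $L^2(\sigma)$ for these semi-norms, and let $K:L^2(\sigma)\to X$ be the inclusion. Then $X$ is a separable Fr\'echet space, and $K$ is continuous and one-to-one with dense range. Since $\Vert zg\Vert_{(k)}\leq\Vert g\Vert_{(k+1)}$, there is an operator $T\in\mathfrak L(X)$ such that $TK=KM_z$.

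By (i), for every $N$ we have
$$B_k\subset C_{k,0}+\dots+C_{k,N}+\frac1{N+2}\,B_{k+1}\, .$$
Since the sets $C_{k,n}$ are finite-dimensional and contained in $B_{k+1}$, the unit ball of $\Vert\cdot\Vert_{(k+1)}$ is precompact for $\Vert\cdot\Vert_{(k)}$. That is, $X$ is a Schwartz space.

\subsection{The proof} We first show that $K$ is gamma-radonifying. For $N<N'$,
$$\EE\,\Bigl\Vert\sum_{N<i\leq N'}\gamma_ie_i\Bigr\Vert_{(k)}\leq\sum_{n\geq0}\EE\sup_{f\in C_{k,n}}\Bigl\vert\sum_{N<i\leq N'}\gamma_i\int e_if\,d\sigma\Bigr\vert\, .$$
By Jensen's inequality, the $n$-th term on the right is at most $w(C_{k,n})$, which is summable in $n$. Each term tends to $0$ as $N,N'\to\infty$, because $C_{k,n}$ is bounded and finite-dimensional. So the series $\sum\gamma_iKe_i$ converges in probability, and hence almost surely since its terms are independent.

The measure $\mu_K$ has full support because $K$ has dense range. It is standard (see \cite[Section 3]{BM}) that the relation $TK=KM_z$ makes $\mu_K$ invariant under $T$, weakly mixing if $\sigma$ is continuous, and strongly mixing if $\sigma$ is a Rajchman measure.

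\smallskip
It remains to show that $T$ has no invariant subspace. By the bipolar theorem, $X^*$ is identified with the union of the sets $tB_k$, $t>0$, $k\geq1$; and $T^*$ is multiplication by $z$. Each $tB_k$ is equicontinuous and $L^2(\sigma)$ is dense in $X$. Hence, for any $x\in X$, the map $f\mapsto\langle x,f\rangle$ is continuous on $tB_k$ for the $L^2$ norm.

Let $x\in X$ and $f\in X^*\setminus\{0\}$ satisfy $\langle T^jx,f\rangle=0$ for all $j\geq0$. We have to prove that $x=0$. We may assume that $f=\sum f_l\in B_k$, with $f_l\in C_{k,l}$. For all large $n$, the polynomial $p_n:=f_0+\dots+f_n$ satisfies $\Vert p_n\Vert_2\geq1/n$. Let $Q_n$ be given by (iii). By (ii) and (iii),
$$Q_nf-1=(Q_np_n-1)+\sum_{l>n}Q_nf_l\ \in\ C_{k+1,n+1}+\sum_{l>n}C_{k+1,l}\, .$$
So $Q_nf\in3B_{k+1}$, and $Q_nf\to1$ in $L^2(\sigma)$ by (iv). For each $j\geq0$, the functions $z^jQ_nf$ thus tend to $z^j$ while staying in $3B_{k+1+j}$. They all annihilate $x$, so $\langle x,z^j\rangle=0$. Finally, every element of any $B_l$ is the $L^2$ limit of its partial sums, which are polynomials lying in $B_l$. Hence $x$ is annihilated by $X^*$, and $x=0$. This concludes the proof of Theorem \ref{main}.

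\section{Miscellaneous remarks}\label{final}

\subsection{Examples without eigenvalues} Here is the example announced in the introduction. By Corollary \ref{chain}, this operator has many invariant subspaces, although none of them contains an eigenvector.

\begin{proposition}\label{lp} Let $X=\ell^p$ with $2<p<\infty$, or $X=c_0$. There is an operator on $X$ which is strongly mixing in the Gaussian sense and has no eigenvalue.
\end{proposition}
\begin{proof} Fix $\alpha$ with $0<\alpha<1/2-1/p$, where $p=\infty$ if $X=c_0$. Let $(h_I)$ be the Haar system on $[0,1)$, normalized in $L^\infty$. It is indexed by the dyadic intervals and by one extra index for the constant function, which we regard as an interval of length $1$ containing all the others. We index the coordinates of $X$ in the same way, and define $K:L^2(0,1)\to X$ by
$$Kg:=\Bigl(\vert I\vert^{-\alpha}\int_0^1g\,h_I\,dt\Bigr)_I\, .$$
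In the orthonormal Haar basis, $K$ is diagonal with entries $\vert I\vert^{1/2-\alpha}$. These are $r$-summable for some finite $r\leq p$. So $K$ is gamma-radonifying, with dense range.

Let $\varphi$ be a Lipschitz function on $[0,1]$. In our coordinates, multiplication by $\varphi$ has the matrix
$$t_{I,I'}=\vert I\vert^{-\alpha}\,\vert I'\vert^{\alpha-1}\int_0^1\varphi\,h_Ih_{I'}\,dt\, .$$
The diagonal entries are bounded, and $t_{I,I'}=0$ if $I\cap I'=\emptyset$. If the two indices are distinct and nested, with lengths in the ratio $2^{-l}$, the integral is bounded by a constant times the square of the smaller length. This gives $\vert t_{I,I'}\vert\leq C2^{-(1+\alpha)l}$ if $I'\subset I$, and $\vert t_{I,I'}\vert\leq C2^{-(2-\alpha)l}$ if $I\subset I'$. For given $l$, each row and each column has $O(2^l)$ such entries. So the rows and the columns are uniformly bounded in $\ell^1$, and the matrix defines an operator $T_\varphi\in\mathfrak L(X)$ with $T_\varphi K=KM_\varphi$.

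Take $\varphi(t)=e^{2i\pi t}$ and $T:=T_\varphi$. Since $M_\varphi$ is unitary with Lebesgue spectrum, $T$ is strongly mixing with respect to $\mu_K$.

For each dyadic interval $I$, the map $Kg\mapsto\int_Ig\,dt$ is a finite combination of coordinates, so it extends to a continuous functional $x\mapsto\nu_x(I)$ on $X$. The set function $\nu_x$ is finitely additive and determines $x$. If $I'$ is one of the halves of $I$, then
$$\vert\nu_x(I')\vert\leq\frac12\,\vert\nu_x(I)\vert+\frac12\,\vert I\vert^\alpha\,\Vert x\Vert\, .$$
Hence $\nu_x(I)\to0$ uniformly as $\vert I\vert\to0$.

Now assume that $Tx=\lambda x$. If $\lambda\notin\varphi(\overline I)$, choose a Lipschitz function $\psi$ such that $\psi\,(\varphi-\lambda)=1$ on $I$. By density of the range of $K$, we have $\nu_y(I)=\nu_{T_\psi(T-\lambda)y}(I)$ for all $y\in X$, so $\nu_x(I)=0$. Thus $\nu_x$ vanishes on all but at most two intervals of each generation. By additivity and the above uniform convergence, $\nu_x=0$; that is, $x=0$.
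\end{proof}

\subsection{Some questions} We end with four problems that our arguments leave open.

\begin{enumerate}
\item Does Theorem \ref{normal} (b) hold when $L$ is only assumed to be bounded? In particular, does every Hilbert space operator which dominates a normal operator have an invariant subspace? Compactness enters Lemma \ref{key} through the smallness in $L^1$ of the corrections $Rh$, which keeps them from interfering with each other.
\item Is a finite first moment enough in Theorem \ref{main} (1)? Can the moment condition be dropped in Theorem \ref{main} (2), on every Banach space?
\item Does Theorem \ref{main} (1) hold on infinite-dimensional \emph{real} Banach spaces? Complex scalars are used in Lemma \ref{interp}, and in Step 3 of the proof of Lemma \ref{key}.
\item On which Fr\'echet spaces does every operator which is ergodic in the Gaussian sense have an invariant subspace?
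\end{enumerate}

\end{document}
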